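\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\K}{\mathcal K^+}
\newcommand{\E}{\mathcal E}
\newcommand{\Hs}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\gE}{g_{\mathbb E}}

\begin{document}
\title[Causal obstructions to localized deformation]{Causal Killing initial data and localized deformation with the dominant energy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the conclusion of the localized deformation theorem of Corvino and Huang: the adjoint of the linearized modified constraint operator has no nonzero causal kernel element aligned with the current density. The criterion holds for $C^2\times C^1$ data on any connected manifold, and the deformations are smooth. We then ask when small localized deformations, with no linear estimate required, can make the dominant energy condition strict. This is possible in every open subset if and only if no open subset with $\mu=|J|$ carries such a kernel element. On a fixed stationary vacuum domain, under a topological and a nondegeneracy hypothesis, the answer is decided by the sign of the canonical energy.
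\end{abstract}
\maketitle

\section{Introduction}

Many arguments about initial data sets begin by replacing the dominant energy condition $\mu\ge |J|_g$ with the strict inequality. If the data must stay fixed outside a given region, this cannot always be done; the positive mass theorem forbids it for flat data. J.~Corvino and L.-H.~Huang \cite{CH}, building on \cite{C,CS,CD}, found a sufficient condition. This paper identifies the exact obstruction.

Let $\Omega$ be a connected smooth manifold without boundary, of dimension $n\ge3$. For an initial data set $z=(g,\pi)$ on $\Omega$, write $\Phi(z)=(\mu,J)$ and $\sigma(z)=\mu-|J|_g$. Up to a factor $2$ in its first component, the linearized modified constraint operator of \cite{CH} is
\[
P(h,w)=D\Phi|_z(h,w)+(0,\tfrac12 h\cdot_g J).
\]
Its formal adjoint $P^*$ acts on lapse-shift pairs $Y=(N,X)$. By \cite[Theorem 1.1]{CH}, if $P^*$ is injective, then any small increase of $\sigma$ can be achieved by a localized deformation of comparable size. Huang and D.~Lee \cite[Theorem 5]{HL} showed that, for compactly supported increases and $C^5\times C^4$ data, it suffices to exclude the kernel elements with $NJ+|J|X=0$. For vacuum data both results exclude every Killing field. In the related problem of minimizing the ADM mass, S.~Hirsch and Huang \cite{HH} showed that the Killing field of a minimizer is causal. This suggests the cone
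\[
\K(\Omega)=\{(N,X)\in C^2_{\rm loc}(\Omega):\ P^*(N,X)=0,\quad N\ge|X|_g,\quad NJ+|J|_gX=0\}.
\]

\begin{theorem}\label{t:main}
Let $z\in C^2_{\rm loc}(\Omega)\times C^1_{\rm loc}(\Omega)$ be an initial data set. The following are equivalent.
\begin{enumerate}
\item $\K(\Omega)=\{0\}$.
\item For each compact $K\subset\Omega$ there are a compact $K'\subset\Omega$, a smooth $u=(h,w)$ supported in $K'$, and $\epsilon>0$ such that
\[
\sigma(z'+tu)\ge\sigma(z')+t\,\mathbf 1_K\quad\text{on }\Omega
\]
whenever $0\le t\le\epsilon$ and $\|z'-z\|_{C^2\times C^1(K')}\le\epsilon$.
\item There are a continuous function $\psi\ge0$ with $\psi\not\equiv0$, numbers $t_j\to0^+$, and deformations $u_j$ supported in a fixed compact set, such that $\|u_j\|_{C^2\times C^1}=o(t_j^{1/2})$ and $\sigma(z+u_j)\ge\sigma(z)+t_j\psi$.
\end{enumerate}
\end{theorem}

Improvability in the sense of \cite{HL} follows from (2) and implies (3), so it is equivalent to (1). There is no loss of derivatives, and the regularity assumed is just what is needed to define $\sigma$ classically. The same condition is sharp in the weighted spaces $\mathcal B_k$ of \cite[Section 2.5]{CH}.

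\begin{theorem}\label{t:weighted}
Let $\Omega$ be the interior of a compact smooth manifold with boundary, and let $z\in C^{4,\alpha}(\overline\Omega)\times C^{3,\alpha}(\overline\Omega)$. Then $\K(\Omega)=\{0\}$ if and only if there is $C>0$ with the following property. For all sufficiently small $(\psi,V)\in\mathcal B_0\times\mathcal B_1$, with $V$ also sufficiently small in $C^{2,\alpha}(\overline\Omega)$, there is $u\in\mathcal B_2\times\mathcal B_2$ such that
\[
\|u\|_{\mathcal B_2\times\mathcal B_2}\le C\|(\psi,V)\|_{\mathcal B_0\times\mathcal B_1},\qquad \sigma(z+u)\ge\mu-|J+V|_g+\psi .
\]
\end{theorem}

A nonzero element of $\K$ has $N>0$ everywhere (Lemma \ref{l:kernel}). Thus $\K=\{0\}$ on every domain in a homogeneous slice of a non-flat Kasner spacetime, and on every domain of the time-symmetric Schwarzschild slice that meets the horizon. The criteria of \cite{CH,HL} apply to neither example.

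\begin{corollary}\label{c:strict}
Let $z\in C^2_{\rm loc}\times C^1_{\rm loc}$ satisfy the dominant energy condition. If $\sigma(z)\not\equiv0$ or $\K(\Omega)=\{0\}$, there are smooth $u$, arbitrarily small in $C^\infty$, with $\sigma(z+u)>0$ on all of $\Omega$. If $\Omega$ is an open subset of a larger manifold, $u$ can be chosen to extend smoothly by zero.
\end{corollary}

Theorem \ref{t:main} leaves open whether $\sigma$ can be increased at second or higher order. Call a smooth $z$ with $\sigma(z)\ge0$ \emph{flexible} on $\Omega$ if there are $u_j\to0$ in $C^\infty$, supported in a fixed compact subset of $\Omega$, with $\sigma(z+u_j)\ge0$ and $\sigma(z+u_j)\not\equiv0$. Otherwise call $z$ \emph{rigid}. By Corollary \ref{c:strict}, flexible data can be perturbed to satisfy the strict inequality throughout $\Omega$.

Data with $\sigma\equiv0$ and $\K\ne\{0\}$ need not be rigid: on a flat torus, take the second fundamental form to be $tg$. Locally, however, the obstruction persists to all orders.

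\begin{theorem}\label{t:local}
Let $z$ be smooth and satisfy the dominant energy condition on $\Omega$. Then $z$ is flexible on every nonempty connected open subset if and only if there is no nonempty connected open subset $U$ with $\sigma(z)|_U=0$ and $\K(U)\ne\{0\}$.
\end{theorem}

To treat a fixed vacuum domain, let $\T=\{u\in C_c^\infty(\Omega):Pu=0\}$, and for $Y\in\ker P^*$ set
\[
\E_Y(u,v)=-\frac12\int_\Omega D^2\Phi|_z(u,v)\cdot Y\,d\mu_g,\qquad \E_Y(u)=\E_Y(u,u).
\]
On $\T$ this is, up to normalization, the canonical energy of S.~Hollands and R.~Wald \cite{HW}. We call $Y$ \emph{timelike} if $N>|X|$ everywhere. We use the following topological condition, which holds for balls, handlebodies, and products $\Sigma\times(0,1)$ such as annuli.
\begin{itemize}
\item[(T)] The complement of each compact subset of $\Omega$ contains a nonempty connected open set $U$ for which $\pi_1(U)\to\pi_1(\Omega)$ is onto.
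\end{itemize}

\begin{theorem}\label{t:energy}
Let $z$ be a smooth vacuum initial data set on $\Omega$.
\begin{enumerate}
\item If some $u\in\T$ satisfies $\E_Y(u)<0$ for all nonzero $Y\in\K(\Omega)$, then $z$ is flexible.
\item The converse of {\rm(1)} holds if $\Omega$ satisfies {\rm(T)} and all nonzero elements of $\K(\Omega)$ are timelike.
\item If $\Omega$ satisfies {\rm(T)} and $\E_Y\ge0$ on $\T$ for one timelike $Y\in\K(\Omega)$, then $z$ is rigid.
\end{enumerate}
\end{theorem}

Rigidity arguments by second variation go back at least to \cite{CBM}. The closest earlier results concern scalar curvature. J.~Qing and W.~Yuan \cite{QY} proved rigidity of small domains in static spaces. M.~Dahl and K.~Kr\"oncke \cite{DK} characterized rigidity of open Einstein manifolds by linear stability. Z.~An and Huang \cite{AH2} proved that strictly stable static metrics locally minimize the mass. Theorems \ref{t:local} and \ref{t:energy} allow arbitrary $\pi$, in the background and in the deformation. Theorem \ref{t:local} also covers null Killing fields, for which the second variation is not coercive.

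\begin{remark}
We do not obtain a complete criterion for flexibility on a \emph{fixed} domain when (T) fails, or when a nonzero element of $\K(\Omega)$ is null somewhere. Theorems \ref{t:main}, \ref{t:weighted} and \ref{t:local} have no such exceptions.
\end{remark}

Section \ref{s:prelim} collects facts about $P$ and its adjoint. Section \ref{s:deform} constructs the deformations, using a convex separation argument of Farkas type in place of an elliptic equation. Section \ref{s:timelike} proves rigidity for timelike pairs and completes Theorem \ref{t:energy}. Section \ref{s:null} treats null pairs and proves Theorem \ref{t:local}.

\section{Preliminaries}\label{s:prelim}

A \emph{subdomain} is a precompact connected open subset of $\Omega$ with smooth, possibly empty, boundary. We write $(\psi,V)\cdot(N,X)=\psi N+g(V,X)$. For $u=(h,w)$ we put $|u|_*=|h|+|\nabla h|+|\nabla^2h|+|w|+|\nabla w|$.

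\subsection{The modified constraint map}
The momentum $\pi$ is a symmetric $(2,0)$-tensor, the second fundamental form is $k=\pi-\frac1{n-1}(\tr\pi)g$, and
\[
\mu=\tfrac12\big(R_g+\tfrac1{n-1}(\tr\pi)^2-|\pi|^2\big),\qquad J=\Div\pi .
\]
With $(h\cdot_gJ)^i=g^{ij}h_{jl}J^l$ and $*$ denoting contractions,
\begin{equation}\label{e:P}
P(h,w)=\big(\tfrac12(\Div\Div h-\Delta\tr h)-\langle k,w\rangle+(\mathrm{Ric}+\pi*\pi)*h,\ \ \Div w+\pi*\nabla h+J*h\big).
\end{equation}
In particular, one component of $P^*(N,X)=0$ reads
\begin{equation}\label{e:kid}
L_Xg+2Nk=0 .
\end{equation}

For $z'=(g',\pi')$ with densities $(\mu',J')$, let $S$ be the positive square root of the endomorphism $g^{-1}g'$, and set $\Psi(z')=(\mu',SJ')$. Since $|SJ'|_g=|J'|_{g'}$,
\begin{equation}\label{e:min}
\sigma(z')=\min_{|a|_g\le1}\Psi(z')\cdot(1,a).
\end{equation}
The map $\Psi$ depends smoothly on the $2$-jet of $g'$ and the $1$-jet of $\pi'$, and $D\Psi|_z=P$. Hence on compact sets, for small $|z'-z|_*$ and $|u|_*$, we have the pointwise bound
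\begin{equation}\label{e:taylor}
|\Psi(z'+u)-\Psi(z')-Pu|\le C(|z'-z|_*+|u|_*)\,|u|_* .
\end{equation}

\subsection{Kernel of the adjoint operator}

\begin{lemma}\label{l:kernel}
Let $z\in C^2_{\rm loc}\times C^1_{\rm loc}$. Let $Y$ be a Radon measure with values in lapse-shift pairs that annihilates $Pu$ for all $u\in C^\infty_c(\Omega)$. Then $Y$ has a $C^2$ density, again denoted $Y=(N,X)$. Its $C^2$ norm on any compact set is bounded by a constant times the norm of its $1$-jet at a given point. If $N\ge|X|$ and $Y\not\equiv0$, then $N>0$ everywhere.
\end{lemma}

\begin{proof}
Work in coordinates, absorb the volume density into $Y$, and lower the index of $X$. By approximation we may test with $(h,w)\in C^2_c\times C^1_c$. Testing with $w$ shows that $\partial_iX_j+\partial_jX_i$ is a linear combination of the components of $Y$ with $C^1$ coefficients. Every second derivative of $X$ is a combination of first derivatives of these expressions. Next, $h\mapsto\tilde h^{ij}=h^{ij}-(\tr h)g^{ij}$ is a $C^2$ bundle isomorphism, and the only second order term in \eqref{e:P} is $\frac12\partial_i\partial_j\tilde h^{ij}$. Testing with $\tilde h$ therefore gives an equation for $\partial_i\partial_jN$. Altogether,
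\begin{equation}\label{e:prolong}
\partial_i\partial_jY=\partial_l(A^l_{ij}Y)+B_{ij}Y,\qquad A\in C^1,\quad B\in C^0 .
\end{equation}
The trace of \eqref{e:prolong} and the Newtonian potential give $Y\in L^p_{\rm loc}$ for $1<p<\frac n{n-1}$. The same trace shows that $Y\in L^p_{\rm loc}$ implies $Y\in W^{1,p}_{\rm loc}$. By the Sobolev inequality and iteration, $Y\in W^{1,p}_{\rm loc}$ for all finite $p$. Now \eqref{e:prolong} gives in turn $Y\in W^{2,p}_{\rm loc}$, $Y\in C^1$ and $Y\in C^2$.

Along curves, \eqref{e:prolong} is a linear ODE for $(Y,\partial Y)$ with continuous coefficients, which gives the bound. If $N\ge|X|$ and $N(p)=0$, then the $1$-jet of $Y$ vanishes at $p$, so $Y\equiv0$.
\end{proof}

Thus $\K(\Omega)$ is a closed convex cone in a finite-dimensional space.

\section{Localized deformation without causal kernel}\label{s:deform}

For a subdomain $D$, choose a smooth function $r$ on $\overline D$ that is positive in $D$ and is a defining function for $\partial D$. Put $\omega=r^{-4}e^{-1/r}$ in $D$, and $\omega=0$ elsewhere.

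\begin{proposition}\label{p:linear}
Let $z\in C^2_{\rm loc}\times C^1_{\rm loc}$ and let $K\subset\Omega$ be compact. Let $F$ be a continuous compactly supported pair such that $\int F\cdot Y>0$ for every nonzero $Y\in\K(\Omega)$. Then there are a subdomain $D\supset K\cup\supp F$, a smooth $v$ supported in $\overline D$, and constants $c,C,A>0$ such that $|v|_*\le C\omega$ and
\begin{equation}\label{e:linear}
(Pv+F)\cdot(1,a)+A\big(|J|+g(J,a)\big)\ge c\,\omega\qquad\text{for all } a\in TD,\ |a|\le1 .
\end{equation}
Outside a compact subset of $D$, the inequality holds without the term containing $A$.
\end{proposition}

\begin{proof}
\emph{Choice of $D$.} We choose $D$ so large that $\int F\cdot Y>0$ for all nonzero $Y\in\K(D)$. If this were impossible, there would be an exhaustion by subdomains $D_j$, and $Y_j\in\K(D_j)$ with unit $1$-jet at a fixed point and $\int F\cdot Y_j\le0$. By Lemma \ref{l:kernel}, a subsequence would converge in $C^1_{\rm loc}$ to a nonzero element of $\K(\Omega)$ violating the hypothesis.

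\emph{A barrier.} Near $\partial D$ we use a variant of the familiar conformal bump (cf.\ \cite{Lo}). Let $g_0$ be a smooth metric and $b=(-e^{-1/r}g_0,0)$, extended by zero. Then $|b|_*\le C\omega$. By \eqref{e:P}, for $|a|\le1$,
\[
Pb\cdot(1,a)=\tfrac12\big(|dr|^2\tr_gg_0-g_0(\nabla r,\nabla r)+O(r)\big)\,\omega .
\]
The bracket is positive near $\partial D$. After multiplying $b$ by a constant, $Pb\cdot(1,a)\ge\omega$ outside a compact subset of $D$. Choose $\varphi\in C_c(D)$ with $Pb\cdot(1,a)+\varphi\ge\omega$ throughout $D$. Since $\K(D)$ is a closed finite-dimensional cone, there is $\delta>0$ such that $F_1=\delta(\varphi,0)-F$ satisfies
\begin{equation}\label{e:F1}
\int F_1\cdot Y\le0\qquad\text{for all }Y\in\K(D).
\end{equation}

\emph{Separation.} Let $\mathcal A=\{a\in TD:|a|\le1,\ |J|+g(J,a)=0\}$. This space is locally compact, and its projection to $D$ is proper. A continuous compactly supported pair $H$ on $D$ defines $\widehat H\in C_c(\mathcal A)$ by $\widehat H(a)=\omega^{-1}H\cdot(1,a)$. We claim that $\widehat{F_1}$ lies in the closure of the convex cone
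\[
\mathcal S=\{f\in C_0(\mathcal A): f\le\widehat{Pu}\text{ for some }u\in C_c^\infty(D)\}.
\]
Otherwise the Hahn--Banach and Riesz theorems give a finite Radon measure $m$ on $\mathcal A$ with $\int f\,dm\le0$ for $f\in\mathcal S$ and $\int\widehat{F_1}\,dm>0$. The cone $\mathcal S$ contains the nonpositive functions and all $\pm\widehat{Pu}$. Hence $m\ge0$, and $m$ annihilates every $\widehat{Pu}$. By Lemma \ref{l:kernel} there is a $C^2$ solution $Y=(N,X)$ of $P^*Y=0$ on $D$ such that
\[
\int_{\mathcal A}\widehat H\,dm=\int_DH\cdot Y\,d\mu_g\qquad\text{for all }H .
\]
The choice $H=(|V|,V)$ has $\widehat H\ge0$, so $N\ge|X|$. The choice $H=f\,(|J|,J)$ has $\widehat H=0$, so $N|J|+g(J,X)=0$. The equality case of the Cauchy--Schwarz inequality then gives $NJ+|J|X=0$. Thus $Y\in\K(D)$, contradicting \eqref{e:F1}.

By the claim, some $u\in C_c^\infty(D)$ has $\widehat{Pu}\ge\widehat{F_1}-\delta/2$. Put $v=u+\delta b$. Then $(Pv+F)\cdot(1,a)\ge\frac\delta2\omega$ for $a\in\mathcal A$. Outside a compact subset of $D$ this holds for all $|a|\le1$. Over that compact set, $|J|+g(J,a)$ is continuous, nonnegative, and zero only on $\mathcal A$. So \eqref{e:linear} holds with $c=\delta/4$ and $A$ large.
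\end{proof}

\begin{corollary}\label{c:nonlinear}
Let $z\in C^2_{\rm loc}\times C^1_{\rm loc}$, let $K$ be compact, and let $\psi\in C_c(\Omega)$ satisfy $\int N\psi<0$ for all nonzero $(N,X)\in\K(\Omega)$. There are a subdomain $D\supset K\cup\supp\psi$, a smooth $v$ supported in $\overline D$, and $c,\epsilon>0$ such that
\[
\sigma(z'+tv)\ge\sigma(z')+t\psi+ct\omega
\]
whenever $0\le t\le\epsilon$ and $\|z'-z\|_{C^2\times C^1(\overline D)}\le\epsilon$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{p:linear} with $F=(-\psi,0)$. By \eqref{e:min}, the function $e_{z'}(a)=\Psi(z')\cdot(1,a)-\sigma(z')$ is nonnegative. It converges uniformly to $|J|+g(J,a)$ as $z'\to z$. Since the term with $A$ is needed only over a compact subset of $D$, for small $\epsilon$ we have $Pv\cdot(1,a)+Ae_{z'}(a)\ge\psi+\frac c2\omega$. If also $\epsilon\le1/A$, then \eqref{e:taylor} gives
\[
\Psi(z'+tv)\cdot(1,a)\ge\sigma(z')+t\big(Ae_{z'}(a)+Pv\cdot(1,a)\big)-C\epsilon t\omega\ge\sigma(z')+t\psi+(\tfrac c2-C\epsilon)t\omega .
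\]
Decrease $\epsilon$, minimize over $a$, and rename $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Under (1) the hypothesis on $\psi$ in Corollary \ref{c:nonlinear} is vacuous, and any $\psi\ge\mathbf 1_K$ gives (2). Clearly (2) implies (3).

Suppose $0\ne Y=(N,X)\in\K(\Omega)$. Then $N\sigma(z')\le\Psi(z')\cdot Y$ for every $z'$, with equality for $z'=z$. For small $u$ supported in a fixed compact set, $\int Pu\cdot Y=0$ and \eqref{e:taylor} give
\begin{equation}\label{e:obstruction}
\int N\big(\sigma(z+u)-\sigma(z)\big)\,d\mu_g\le C\|u\|^2_{C^2\times C^1}.
\end{equation}
Since $N>0$, this rules out (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:weighted}]
The space $\mathcal B_k$ contains $C_c^\infty(\Omega)$ and embeds continuously in $C^k(\overline\Omega)$, and its elements vanish to order $k$ on $\partial\Omega$. By the ODE in Lemma \ref{l:kernel}, kernel elements have bounded $1$-jet on $\Omega$. So if $\K(\Omega)\neq\{0\}$, then \eqref{e:obstruction} holds for small $u\in\mathcal B_2\times\mathcal B_2$. The stated property then fails for $V=0$ and small multiples of a bump function $\psi\ge0$.

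Now let $\K(\Omega)=\{0\}$ and put $\delta=\|(\psi,V)\|_{\mathcal B_0\times\mathcal B_1}$. We use \cite[Theorem 4.3]{CH}, which has no hypothesis on the kernel, with $W_0=0$ and $W=V$. It provides $u_1=(h_1,w_1)$ with $\|u_1\|_{\mathcal B_2\times\mathcal B_2}\le C\delta$ and
\[
\Phi(z+u_1)=\big(\mu+\psi,\ J+V-\tfrac12h_1\cdot_g(J+V)\big)+e,
\]
where $e$ is supported in a fixed compact set $K\subset\Omega$. The equation itself shows that $|e|\le C\delta$. By the computation in \cite[Lemma 3.3]{CH}, $|Z-\frac12h_1\cdot_gZ|_{g+h_1}\le|Z|_g$ for every vector $Z$ when $|h_1|\le3$. Hence
\[
\sigma(z+u_1)\ge\mu+\psi-|J+V|_g-C'\delta\,\mathbf 1_K .
\]
Theorem \ref{t:main}(2), with $z'=z+u_1$ and $t=C'\delta$, removes the last term.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:strict}]
By Theorem \ref{t:main} we may start from data $z_0$ with $\sigma(z_0)\ge0$ and $\sigma(z_0)\not\equiv0$. Let $K_j$ be a compact exhaustion of $\Omega$. Given $z_j$, choose a cutoff $0\le\varphi\le1$ with $\psi=-\varphi\sigma(z_j)\not\equiv0$. By Lemma \ref{l:kernel}, Corollary \ref{c:nonlinear} applies to $z_j$ and $\psi$. It gives $z_{j+1}=z_j+t_jv_j$ with $\sigma(z_{j+1})\ge(1-t_j)\sigma(z_j)$ everywhere and $\sigma(z_{j+1})>0$ on $K_j$. Given $l$ and $\epsilon\in(0,1)$, take both $t_j$ and $\|t_jv_j\|_{C^{j+l}}$ below $2^{-j-1}\epsilon$, with norms taken on the larger manifold if there is one. Then $u=\sum t_jv_j$ has the required properties, because $\prod(1-t_j)>0$.
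\end{proof}

\begin{proof}[Proof of Theorem \ref{t:energy}(1)]
Apply Proposition \ref{p:linear} to $F=\frac12D^2\Phi|_z(u,u)$, with $K=\supp u$. Since $\Phi(z)=0$, $Pu=0$ and $|u|_*+|v|_*\le C\omega$,
\[
\Phi(z+tu+t^2v)=t^2(Pv+F)+O(t^3\omega).
\]
The metric changes by $O(t)$, so \eqref{e:linear} with $J=0$ gives $\sigma(z+tu+t^2v)\ge(c-Ct)t^2\omega$.
\end{proof}

\section{Timelike pairs and the canonical energy}\label{s:timelike}

In this section $z$ is smooth and vacuum, so $P=D\Phi|_z$. For a subdomain $D$, let $\Hs(D)=H^1_0(D)\times L^2(D)$, with norm $\|\cdot\|$. Its elements are extended by zero, and $Pu$ is understood as a distribution on $\Omega$. Apart from terms $h*\nabla^2h$, the expression $D^2\Phi(u,u)$ is quadratic in $(h,\nabla h,w)$. So after an integration by parts, $\E_Y$ is a bounded form on $\Hs(D)$.

\subsection{Gauge transformations}
Embed the data in a vacuum development, with future unit normal $\mathbf n$, and identify a pair $\xi=(\lambda,\beta)$ with $\lambda\mathbf n+\beta$. Moving the slice with velocity $\xi$ changes the data at the rate $G\xi=(h,w)$, where
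\[
h=L_\beta g+2\lambda k,\qquad w=\nabla^2\lambda-(\Delta\lambda)g+(\text{terms of order at most one in }\xi).
\]
We have $PG=0$. As in Lemma \ref{l:kernel}, these equations can be solved for $\nabla^2\xi$, so
\begin{equation}\label{e:hess}
|\nabla^2\xi|\le C(|\nabla h|+|w|+|\xi|+|\nabla\xi|).
\end{equation}
We use two known facts, valid on any connected open subset of $\Omega$.
\begin{itemize}
\item[(A)] $\ker G=\ker P^*$, and its elements are exactly the restrictions of Killing fields of the development \cite{Mo,FMM}.
\item[(B)] Every $F\in C_c^\infty$ that is $L^2$-orthogonal to $\ker P^*$ equals $Pu$ for some $u\in C_c^\infty$. This is due to \cite{C,CD}; see \cite[Theorem 3.1]{Hi} for this formulation.
\end{itemize}

Let $Y\in\ker P^*$ and $\xi,u\in C_c^\infty$. Move the slice with velocity $\xi$, and let $z_t$ and $Y_t$ be the induced data and the induced lapse-shift pair of the Killing field. By (A), $\int D\Phi|_{z_t}(u)\cdot_{g_t}Y_t\,d\mu_{g_t}=0$. Both $g_t$ and $Y_t$ depend only on the $1$-jet of the embedding. Differentiating in $t$ thus expresses $\E_Y(G\xi,u)$ as the pairing of $Pu$ with a first order operator applied to $\xi$. By density, for supports in a fixed compact set,
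\begin{equation}\label{e:gauge}
|\E_Y(G\xi,u)|\le C\|\xi\|_{H^2}\|Pu\|_{H^{-1}},\qquad \xi\in H^2,\quad u\in H^1\times L^2 .
\end{equation}

\begin{lemma}\label{l:garding}
Let $Y\in\ker P^*$ be timelike and let $D$ be a subdomain of a noncompact $\Omega$. There is $c>0$ with the following property. If $v_j\rightharpoonup0$ in $\Hs(D)$, $v_j\perp G(H_0^2(D))$, and $Pv_j\to0$ in $H^{-1}$, then $\E_Y(v_j)\ge c\|v_j\|^2-o(1)$.
\end{lemma}

\begin{proof}
Let $\mathcal D(h,w)=(-\frac1{n-1}\tr w,\ \Div h-\frac12d\tr h)$. Then $\mathcal DG\xi=\Delta\xi$ up to lower order terms. Solve the Dirichlet problem $\Delta\xi=\mathcal Dv_j$ on a subdomain $D'\supset\overline D$. Multiply the solution by a fixed cutoff in $C_c^\infty(D')$ equal to $1$ near $\overline D$, and call the result $\xi_j$. Then $\xi_j\to0$ weakly in $H^2$ and strongly in $H^1$. So $t_j=(h_j,w_j)=v_j-G\xi_j$ satisfies
\[
t_j\rightharpoonup0\ \text{ in }\Hs(D'),\qquad \mathcal Dt_j\to0\ \text{ in }L^2,\qquad Pt_j\to0\ \text{ in }H^{-1}.
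\]
By \eqref{e:P} and Rellich's theorem, $\Delta\tr h_j\to0$ and $\Div w_j\to0$ in $H^{-1}$. Consequently $h_j$, $\nabla\tr h_j$, $\Div h_j$ and $\tr w_j$ all tend to $0$ in $L^2$.

After integration by parts, and modulo terms with one of these factors, the quadratic part of $\mu$ is $-\frac18|\nabla h|^2-\frac12|w|^2$. Modulo the same terms, the quadratic part of $J_i$ is $(h_{il;m}-\frac12h_{lm;i})w^{lm}$. The contribution of $h_{il;m}w^{lm}$ tends to zero because $\Div w_j\to0$ in $H^{-1}$. Therefore
\begin{align*}
\E_Y(t_j)&=\int N\big(\tfrac18|\nabla h_j|^2+\tfrac12|w_j|^2\big)+\tfrac12\langle w_j,\nabla_Xh_j\rangle+o(1)\\
&\ge\int(N-|X|)\big(\tfrac18|\nabla h_j|^2+\tfrac12|w_j|^2\big)-o(1)\ \ge\ c\|t_j\|^2-o(1).
\end{align*}
By \eqref{e:gauge}, $\E_Y(v_j)=\E_Y(t_j)+o(1)$.

It remains to compare $\|v_j\|$ with $\|t_j\|$. Outside $D$ we have $G\xi_j=-t_j$, so \eqref{e:hess} gives $\|\xi_j\|_{H^2(\Omega\setminus\overline D)}\le C\|t_j\|+o(1)$. Extend $\xi_j|_{\Omega\setminus\overline D}$ across $D$ to $\tilde\xi_j$ with a bound of the same form. Then $\xi_j-\tilde\xi_j\in H_0^2(D)$, and orthogonality gives
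\[
\|v_j\|\le\|v_j-G(\xi_j-\tilde\xi_j)\|=\|t_j+G\tilde\xi_j\|\le C\|t_j\|+o(1).\qedhere
\]
\end{proof}

\subsection{Null directions of the canonical energy}

\begin{lemma}\label{l:mult}
Let $D,D'$ be subdomains with $\overline D\subset D'$. If $\ell\in\Hs(D')^*$ vanishes on the elements of $\T$ supported in $\overline{D'}$, then $\ell=P^*\eta$ near $\overline D$ for some $\eta\in H^1$. Consequently, every $v\in\Hs(D)$ with $Pv=0$ is a limit in $\Hs(D')$ of elements of $\T$.
\end{lemma}

\begin{proof}
Fix a compact neighborhood $K\subset D'$ of $\overline D$. Let $\mathcal F$ be the Fr\'echet space of smooth pairs supported in $K$ and orthogonal to the kernel of $P^*$ on $D'$. Let $\mathcal X$ be the Fr\'echet space of smooth $u$ supported in $\overline{D'}$ with $Pu\in\mathcal F$. By (B), $P:\mathcal X\to\mathcal F$ is onto. By the open mapping theorem, $\ell=\eta\circ P$ on $\mathcal X$ for a continuous functional $\eta$ on $\mathcal F$, which extends to a distribution. In the interior of $K$ we have $P^*\eta=\ell\in H^{-1}\times L^2$. As in Lemma \ref{l:kernel}, $\Delta\eta$ plus lower order terms lies in $H^{-1}_{\rm loc}$, so $\eta\in H^1_{\rm loc}$ there.

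If $v\in\Hs(D)$ and $Pv=0$, then $\ell(v)=\langle\eta,Pv\rangle=0$ for every such $\ell$. The last assertion follows from the Hahn--Banach theorem.
\end{proof}

Null directions of the canonical energy are stationary perturbations, as observed in \cite{HW}. We combine this with Nomizu's continuation argument \cite{No}, which was used for static perturbations in \cite{AH1}.

\begin{lemma}\label{l:continue}
Let $Y\in\ker P^*$ be timelike. Suppose that $v\in\Hs(D)$ satisfies $Pv=0$ and $\E_Y(v,u)=0$ for all $u\in\T$. Then every germ of an $H^2$ solution of $G\xi=v$ continues uniquely along every path in $\Omega$. If {\rm(T)} holds, then $v=G\xi$ for some $\xi\in H^2_{\rm loc}(\Omega)$.
\end{lemma}

\begin{proof}
Regard $Y$ as a density-valued multiplier for $\Phi$. For $N>0$, the system
\begin{equation}\label{e:adm}
\Phi(z)=0,\qquad D\Phi|_z^*Y=0
\end{equation}
is the ADM form of the statement that
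\[
\mathbf g=-N^2dt^2+g_{ij}(dx^i+X^idt)(dx^j+X^jdt)
\]
is Ricci flat and induces $z$ on $\{t=0\}$. Indeed, \eqref{e:kid} expresses $\pi$ through $(g,Y)$, and after this substitution the other equations are the components of the Einstein tensor, up to an algebraic isomorphism.

By Lemma \ref{l:mult}, on any subdomain we have $2\E_Y(v,\cdot)=P^*\eta$ with $\eta\in H^1$. Together with $Pv=0$, this says that $(v,\eta)$ solves the linearization of \eqref{e:adm}. So $(v,\eta)$ defines a $t$-independent $H^1$ solution $\mathbf h$ of the linearized vacuum equations that induces $v$.

Since $\partial_t$ is timelike, the wave operator is elliptic on $t$-independent tensors. Near any point there are therefore harmonic coordinates $(t+\tau(x),y^i(x))$. In them $\mathbf g$ solves an analytic elliptic system, and so is analytic \cite{MzH}. On a small ball $B$ in the coordinates $y$, solve $\Box\boldsymbol\zeta=\Div\mathbf h-\frac12d\tr\mathbf h$ with $\boldsymbol\zeta\in H^2$ independent of $t$. Then $\mathbf h'=\mathbf h-L_{\boldsymbol\zeta}\mathbf g$ is a $t$-independent solution of the Lichnerowicz wave equation. Hence it is analytic on $\mathbb R\times B$.

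Suppose $G\xi=v$ on a nonempty connected open set $B'\subset B$. There the data induced by $\mathbf h'$ equal $G(\xi-\boldsymbol\zeta)$, and so $\xi-\boldsymbol\zeta$ is smooth. By uniqueness in the linearized Cauchy problem, $\mathbf h'=L_{\boldsymbol\xi}\mathbf g$ near $\{0\}\times B'$, where $\boldsymbol\xi=\xi-\boldsymbol\zeta$ on the slice. This equation expresses $\nabla^2\boldsymbol\xi$ through $\boldsymbol\xi$, the curvature and $\nabla\mathbf h'$. So $(\boldsymbol\xi,\nabla\boldsymbol\xi,1)$ is parallel for an analytic linear connection on the convex set $\mathbb R\times B$. Parallel transport along rays extends it to an analytic section, and $L_{\boldsymbol\xi}\mathbf g=\mathbf h'$ persists by analyticity. Restricting $\boldsymbol\xi+\boldsymbol\zeta$ to the slice extends $\xi$ to a solution on $B$. The extension is unique by (A) and Lemma \ref{l:kernel}. This proves the first assertion.

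Under (T), choose $U$ outside $\overline D$ and continue the solution $\xi=0$ from $U$. Every loop based in $U$ is homotopic to a loop in $U$, so the continuation is single-valued.
\end{proof}

\subsection{The nonlinear problem}
Parts (2) and (3) of Theorem \ref{t:energy} follow from the next proposition, with $\mathcal C=\K(\Omega)$ and with $\mathcal C$ a ray, respectively. (If $\K(\Omega)=\{0\}$, there is nothing to prove.)

\begin{proposition}\label{p:rigid}
Assume {\rm(T)}. Let $\mathcal C\subset\K(\Omega)$ be a nonzero closed convex cone whose nonzero elements are timelike. If $z$ is flexible, then some $u\in\T$ satisfies $\E_Y(u)<0$ for all nonzero $Y\in\mathcal C$.
\end{proposition}

\begin{proof}
Let $\bar z_j=z+u_j$ be as in the definition of flexibility, with all $u_j$ supported in a compact subset of a subdomain $D$.

\emph{Step 1: gauge fixing.} The germs along $\partial D$ of solutions of $G\xi=0$ form a finite-dimensional space. By (A), we can represent it by a space $E$ of compactly supported spacetime vector fields that are Killing near $\partial D$. Put
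\[
\mathcal Z=G(H_0^2(D)\oplus E)\subset\Hs(D).
\]
If $v\in\Hs(D)$ equals $G\xi$ for some $\xi\in H^2_{\rm loc}(\Omega)$, then $v\in\mathcal Z$. Indeed, $G\xi=0$ on an outer collar of $\partial D$. By Lemma \ref{l:continue}, applied to the zero tensor, this solution extends to a two-sided collar. So $(\xi-e)|_D\in H^2_0(D)$ for some $e\in E$.

By Lemma \ref{l:kernel}, \eqref{e:hess} and Rellich's theorem, $G$ is injective with closed range on $H_0^2(D)$. Shrink $E$, without changing $\mathcal Z$, so that $G$ is injective on $H_0^2(D)\oplus E$. Define $\Pi u=(\xi,e)$ by requiring that $G(\xi+e)$ be the orthogonal projection of $u$ to $\mathcal Z$ in $H^1(D)\times L^2(D)$. Then $\xi$ solves the Dirichlet problem for a fourth order system, which is strongly elliptic by \eqref{e:hess}. By the Schauder estimates \cite{ADN}, $\Pi$ is bounded from $C^{4,\alpha}\times C^{3,\alpha}(\overline D)$ to $(C^{5,\alpha}(\overline D)\cap H^2_0)\oplus E$.

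For small $(\xi,e)$ in the latter space, embed $\overline D$ in the development by $x\mapsto\exp_x\xi(x)$, followed by the time-one flow of $e$. Let $z_{\xi,e}$ be the induced vacuum data. The map $(\xi,e)\mapsto\Pi(z_{\xi,e}-z)$ is smooth, and its derivative at $0$ is the identity. The inverse function theorem gives $(\xi_j,e_j)\to0$ such that, with $z_j=z_{\xi_j,e_j}$,
\[
v_j'=(h_j',w_j')=\bar z_j-z_j\ \perp\ \mathcal Z,\qquad v_j'\to0\ \text{ in }C^4\times C^3(\overline D).
\]
Since $\bar z_j$ is not vacuum, $\epsilon_j=\|v_j'\|>0$.

Let $\nu$ be the unit normal of $\partial D$. We claim that
\begin{equation}\label{e:bc}
h_j'=0,\qquad(\Div h_j'-d\tr h_j')(\nu)=0,\qquad w_j'(\nu,\cdot)=0\qquad\text{on }\partial D .
\end{equation}
Near $\partial D$ we have $\bar z_j=z$, and the flow of $e_j$ is an isometry. On $\partial D$ the $1$-jet of $\xi_j$ vanishes, so $\nabla^2\xi_j=\nu\otimes\nu\otimes(\lambda_0,\beta_0)$ for some pair $(\lambda_0,\beta_0)$. The derivative of the induced metric and the second fundamental form are affine in the second derivatives of an embedding. So on $\partial D$,
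\[
h_j'=0,\qquad -\nabla h_j'=\nu\otimes(\nu\otimes\beta_0+\beta_0\otimes\nu),\qquad -w_j'=\lambda_0(\nu\otimes\nu-g).
\]
This proves \eqref{e:bc}.

\emph{Step 2: a nonzero limit.} Let $0\neq Y\in\mathcal C$, and let $Y_j\to Y$ be the lapse-shift pairs of its Killing field along the new slices. Expand $\Phi$ at $z_j$. By (A) and \eqref{e:bc}, the linear term integrates to zero against $Y_j$. The cubic remainder is bounded by $C|v_j'|_*(|h_j'|+|\nabla h_j'|+|w_j'|)^2$. Since $\bar z_j$ satisfies the dominant energy condition and the $Y_j$ are uniformly timelike on $\overline D$,
\begin{equation}\label{e:L1}
c\|\Phi(\bar z_j)\|_{L^1}\le\int_D\Phi(\bar z_j)\cdot_{g_j}Y_j\,d\mu_{g_j}=-\E_Y(v_j')+o(\epsilon_j^2).
\end{equation}
Thus $\|\Phi(\bar z_j)\|_{L^1}=O(\epsilon_j^2)$. As $\Phi(\bar z_j)\to0$ uniformly, $\|\Phi(\bar z_j)\|_{L^2}=o(\epsilon_j)$. The quadratic remainder is also $o(\epsilon_j)$ in $L^2$, so $\|D\Phi|_{z_j}(v_j')\|_{L^2(D)}=o(\epsilon_j)$.

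Pair $D\Phi|_{z_j}(v_j')$ over $D$ with a smooth pair $\eta$ on $\Omega$, and integrate by parts once. By \eqref{e:bc} there is no boundary term, and the result differs from $\langle Pv_j',\eta\rangle$ by $o(\epsilon_j)\|\eta\|_{H^1}$. Hence $v_j=v_j'/\epsilon_j$ satisfies $Pv_j\to0$ in $H^{-1}$.

Pass to a subsequence with $v_j\rightharpoonup v$ in $\Hs(D)$. Then $Pv=0$ and $v\perp\mathcal Z$. By \eqref{e:L1} and Lemma \ref{l:garding},
\[
o(1)\ge\E_Y(v_j)=\E_Y(v)+\E_Y(v_j-v)+o(1)\ge\E_Y(v)+c\|v_j-v\|^2-o(1).
\]
So $\E_Y(v)\le0$ for all $Y\in\mathcal C$. Also $v\ne0$, since $\|v_j\|=1$.

\emph{Step 3: strict negativity.} Since $v\notin\mathcal Z$, Lemma \ref{l:continue} and Step 1 show that the linear space
\[
\mathcal L=\{Y\in\ker P^*:\E_Y(v,u)=0\text{ for all }u\in\T\}
\]
meets $\mathcal C$ only at $0$. Fix $p\in\Omega$. By Lemma \ref{l:kernel}, $\mathcal C_1=\{Y\in\mathcal C:N(p)=1\}$ is compact and convex, and it generates $\mathcal C$. So some linear functional on $\ker P^*$ vanishes on $\mathcal L$ and is negative on $\mathcal C_1$. By finite-dimensional duality it has the form $Y\mapsto\E_Y(v,u)$ with $u\in\T$. For small $t>0$ we get $\max_{Y\in\mathcal C_1}\E_Y(v+tu)<0$. Finally, approximate $v+tu$ by elements of $\T$, using Lemma \ref{l:mult}.
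\end{proof}

\begin{corollary}\label{c:timelike}
If $Y\in\ker P^*$ is timelike, then $z$ is rigid on a neighborhood of each point $p$.
\end{corollary}

\begin{proof}
We may assume that $\Omega$ is a coordinate ball centered at $p$. By Theorem \ref{t:energy}(3), it suffices to show that $\E_Y\ge0$ on the elements of $\T$ supported close to $p$. Suppose instead that $u_j\in\T$ is supported in $B_{1/j}$ and $\E_Y(u_j)<0$.

Let $D=B_\rho$, with $\rho$ small and fixed. Choose $\xi_j\in H_0^2(D)$ such that $v_j=u_j+G\xi_j\perp G(H_0^2(D))$. By \eqref{e:gauge}, $\E_Y(v_j)<0$, and we normalize $\|v_j\|=1$. On $D\setminus B_{1/j}$ we have $G\xi_j=v_j$. For functions vanishing on $\partial D$, the Poincar\'e inequality $\|f\|_{L^2}\le C\rho\|\nabla f\|_{L^2}$ holds on this annulus uniformly in $j$, as one sees by integrating $\Div(f^2x)$. For small $\rho$, it combines with \eqref{e:hess} to give $\|\xi_j\|_{H^2(D\setminus B_{1/j})}\le C$.

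A point is removable for $H^2$, so every weak limit of the $v_j$ lies in $G(H_0^2(D))$. It is also orthogonal to that space. Thus $v_j\rightharpoonup0$, and Lemma \ref{l:garding} contradicts $\E_Y(v_j)<0$.
\end{proof}

\section{Null pairs and the proof of Theorem \ref{t:local}}\label{s:null}

When $N=|X|$, the estimate of Lemma \ref{l:garding} degenerates and the data need not be vacuum. We use instead a foliation by marginally outer trapped hypersurfaces, in the spirit of \cite{GS,EGM}.

\subsection{An identity for foliations}
Consider smooth data, a function $s$ with $ds\ne0$, and a function $\phi>0$. Let $\nu=\nabla s/|\nabla s|$ and $N=\phi^2|\nabla s|$. On the level sets $\Sigma_s$, let $\gamma$ be the induced metric, $\nabla'$ the gradient, and $A=(\nabla\nu)^\top$ the second fundamental form. Put
\begin{gather*}
\chi=A+k^\top,\qquad\theta=\tr_\gamma\chi,\qquad\kappa=k(\nu,\nu)+\nu(\log N),\\
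a=\nabla_\nu\nu=\nabla'\log|\nabla s|,\qquad b=k(\nu)^\top,\qquad Z=\phi(a+b)+\nabla'\phi .
\end{gather*}
With $H=\tr A$ and $q=\tr_\gamma k^\top$, the Gauss equation and the product rule give
\begin{align*}
\mu&=\tfrac12\big(R_\gamma+H^2-|A|^2+q^2-|k^\top|^2\big)+q\,k(\nu,\nu)-|b|^2+\Div(a-H\nu),\\
g(J,\nu)&=\Div(b-q\nu)-\langle k^\top,A\rangle+\big(q+k(\nu,\nu)\big)H-\langle a,b\rangle .
\end{align*}
Add these, multiply by $\phi^2$, and use $\Div W=\Div_\gamma W-\langle a,W\rangle$ for tangential $W$. The result is a form of the stability identity of \cite{GS}:
\begin{equation}\label{e:identity}
\phi^2\big(\mu+g(J,\nu)\big)=\tfrac12R_\gamma\phi^2+|\nabla'\phi|^2+Q+\Div_\gamma\big(\phi^2(a+b)\big)-\frac{\Div(N\theta\nu)}{|\nabla s|},
\end{equation}
where
\[
Q=-|Z|^2+\tfrac12\phi^2(\theta^2-|\chi|^2)+\phi^2\theta\kappa .
\]
Accordingly, we set $I(\gamma,\phi)=\int\big(\frac12R_\gamma\phi^2+|\nabla'\phi|^2\big)\,d\mu_\gamma$.

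\begin{lemma}\label{l:structure}
Let $z$ be smooth with $\sigma(z)=0$, and let $(N,X)\in\K(\Omega)$ satisfy $N=|X|>0$. Then locally $X=\phi^2\nabla s$, with $\chi=0$, $Z=0$, $\kappa=0$ and $\mu+g(J,\nu)=0$. On each leaf, $(\gamma,\phi)$ is a critical point of $I$ under compactly supported variations.
\end{lemma}

\begin{proof}
By \cite[Theorem 6]{HL}, the data lie in a spacetime with a Killing field $\mathbf Y$, equal to $N\mathbf n+X$ on the slice, whose Einstein tensor is a multiple of $\mathbf Y\otimes\mathbf Y$. The field $\mathbf Y$ is null near the slice, because its length is constant along its flow. So $\mathrm{Ric}(\mathbf Y,\mathbf Y)=0$, and the Bochner formula shows that the $2$-form $d\mathbf Y^\flat$ has zero Lorentzian square. This form annihilates $\mathbf Y$, so its square equals the squared norm of its restriction to $X^\perp\subset T\Omega$. Hence $dX^\flat$ vanishes on $X^\perp$, and the Frobenius theorem gives $s$ and $\phi$.

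The tangential, mixed and normal components of \eqref{e:kid} are $\chi=0$, $Z=0$ and $\kappa=0$. Moreover $J=-|J|\nu$, so $\mu+g(J,\nu)=\sigma(z)=0$.

Now vary the data by a compactly supported $u$, and vary $\phi$ with compact support, keeping $s$ fixed. Integrate \eqref{e:identity} against $d\mu_\gamma\,ds$. For the varied data $z'$, with unit normal $\nu'$, we have $\mu'+g'(J',\nu')=\Psi(z')\cdot(1,S\nu')$. The vector $S\nu'$ has unit $g$-length, so its variation is orthogonal to $J$. Hence the first variation of the left side is $\int Pu\cdot(N,X)\,d\mu_g=0$. The first variation of $Q$ vanishes, since $Q$ is quadratic in vanishing quantities. So the first variation of $\int I\,ds$ vanishes. Localizing in $s$ finishes the proof.
\end{proof}

\subsection{An inequality on the leaves}
Let $B_\rho$ now denote a ball in $\mathbb R^m$, where $m=n-1\ge2$, and let $\partial$ denote derivatives in $x\in\mathbb R^m$.

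\begin{lemma}\label{l:leaf}
There are $L\ge6$ and $\delta_0,C>0$ with the following property. Let $\gamma,\bar\gamma,\phi$ be smooth on $\overline{B_{L+2}}$ and $\delta_0$-close in $C^6$ to $\gE,\gE,1$. Suppose that $(\gamma,\phi)$ is critical for $I$, and that $\bar\gamma=\gamma$ near the boundary. Then there is $\bar\phi\in C^0\cap H^1$, with $\bar\phi\ge\frac12$ and $\supp(\bar\phi-\phi)\subset B_L$, such that
\[
I(\bar\gamma,\bar\phi)-I(\gamma,\phi)\le C\|\bar\gamma-\gamma\|^2_{H^1(B_{L+2}\setminus B_1)} .
\]
\end{lemma}

\begin{proof}
Use a cutoff to write $\bar\gamma-\gamma=h_1+h_2$, where $\supp h_1\subset B_2$ and $\|h_2\|_{H^1}\le C\|\bar\gamma-\gamma\|_{H^1(B_{L+2}\setminus B_1)}$. As in Step 1 of Proposition \ref{p:rigid}, the implicit function theorem at the Euclidean metric gives a vector field $\xi\in C^{4,\alpha}(\overline{B_2})\cap H_0^2$, of size $O(\delta_0)$, with the following property. If $\iota=\mathrm{id}+\xi$, extended by the identity, then
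\[
h=\gamma+h_1-\iota^*\gamma\in H^1_0(B_2)
\]
is orthogonal to $\{L_\beta\gE:\beta\in H_0^2(B_2)\}$ for the product $\int\langle\partial h,\partial h'\rangle$. The tensor $h$ has Lipschitz norm $O(\delta_0)$, and $\bar\gamma=\iota^*\gamma+h+h_2$.

Let $h^T$ be the transverse part of $h$ on $\mathbb R^m$, obtained by projecting both indices of its Fourier transform orthogonally to the frequency. Then $h=h^T+L_\beta\gE$ with $\beta\in H^2_{\rm loc}$. On $B_3\setminus B_2$ we have $h=0$, and so $|\partial^2\beta|\le C|\partial h^T|$. Subtract an affine map, apply the Poincar\'e inequality and an extension operator, and add the affine map back. This extends $\beta|_{B_3\setminus B_2}$ to $\tilde\beta$ on $B_3$ with $\|\partial^2\tilde\beta\|_{L^2}\le C\|\partial h^T\|_{L^2}$. Since $\beta-\tilde\beta\in H_0^2(B_2)$, orthogonality gives
\begin{equation}\label{e:hT}
\|\partial h\|_{L^2}\le\|\partial(h^T+L_{\tilde\beta}\gE)\|_{L^2(B_2)}\le C\|\partial h^T\|_{L^2(\mathbb R^m)}.
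\end{equation}

Put $\tau=\tr h^T=\tr h-\Delta^{-1}\Div\Div h$. At $\gE$, the linearized scalar curvature is $-\Delta\tau$, and the quadratic part of the total scalar curvature is $\frac14\int(|\partial\tau|^2-|\partial h^T|^2)$. So the quadratic part of $I$ at $(\gE,1)$ is
\[
I_2(h,\varphi)=\int_{\mathbb R^m}-\tfrac18|\partial h^T|^2-\tfrac18|\partial\tau|^2+|\partial(\varphi+\tfrac12\tau)|^2 .
\]
Take $\varphi=-\frac12\zeta(x/L)\tau$, where $\zeta\in C_c^\infty(B_1)$ equals $1$ on $B_{1/2}$. For $|x|\ge3$ we have $|\tau|+|x||\partial\tau|\le C|x|^{-m}\|h\|_{L^2}$. Hence $\|\partial(\varphi+\frac12\tau)\|_{L^2}\le CL^{-1}\|h\|_{L^2}$. By \eqref{e:hT} we can fix $L$ so large that $I_2(h,\varphi)\le-c\|h\|_{H^1}^2$. Also $\|\varphi\|_{H^1}\le C\|h\|_{H^1}$, and the Calder\'on--Zygmund inequality in $W^{1,p}$, $p>m$, gives $\|\varphi\|_{C^0}=O(\delta_0)$. Set $\bar\phi=\iota^*\phi+\varphi$.

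Up to a boundary term common to all the pairs considered, $I$ is the integral of a quadratic form in $(\partial\gamma,\partial\phi)$ whose coefficients are smooth in $(\gamma,\phi)$. In this form it is defined at the Lipschitz pair $(\iota^*\gamma,\iota^*\phi)$. Mollifying $\xi$ shows that this pair is critical and has the value $I(\gamma,\phi)$. Taylor's formula at this pair gives
\begin{align*}
I(\bar\gamma,\bar\phi)-I(\gamma,\phi)&\le I_2(h+h_2,\varphi)+C\delta_0\big(\|h\|_{H^1}^2+\|h_2\|^2_{H^1}\big)\\
&\le(C\delta_0-c)\|h\|^2_{H^1}+C\|h\|_{H^1}\|h_2\|_{H^1}+C\|h_2\|_{H^1}^2 .
\end{align*}
For small $\delta_0$, the right side is at most $C'\|h_2\|_{H^1}^2$.
\end{proof}

\subsection{Local rigidity}

\begin{proposition}\label{p:null}
Under the hypotheses of Lemma \ref{l:structure}, $z$ is rigid on a neighborhood of each point $p$.
\end{proposition}

\begin{proof}
Multiply $s$ and $(N,X)$ by constants and choose coordinates $(x,s)$ centered at $p$, so that $g(p)=\gE$ and $\phi(p)=1$. Fix $L$ as in Lemma \ref{l:leaf}. After rescaling, $(g,\pi,\phi)$ is $\delta$-close to $(\gE,0,1)$ in $C^{20}(\overline{B_{L+2}}\times[-2,2])$, with $\delta$ as small as we wish. Let $\tilde z$ be smooth data, $\delta$-close to $z$ in the same norm, with $\sigma(\tilde z)\ge0$ and $\supp(\tilde z-z)\subset B_1\times(-1,1)$. We show that $\sigma(\tilde z)=0$.

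\emph{Step 1: a new foliation.} For $|s|\le\frac32$, require the graph of $s+f(\cdot,s)$ over $B_{L+2}$ to have $\theta=0$ with respect to $\tilde z$, with $f=0$ on $\partial B_{L+2}$. At the flat data the linearized operator is $-\Delta$. The implicit function theorem and Schauder estimates give a unique small solution, smooth in $(x,s)$, with $\|f\|_{C^{10}}=O(\delta)$. By uniqueness, $f=0$ for $|s|\ge1$.

Let $\zeta\in C_c^\infty(B_{L+2})$ equal $1$ near $\overline{B_{L+1}}$, and put $F=\zeta f$. Let $\bar z$ be the pullback of $\tilde z$ by the compactly supported diffeomorphism $(x,s)\mapsto(x,s+F)$. Bars will denote the quantities of $\bar z$ and the level sets of $s$. Thus $\bar\theta=0$ for $|x|\le L+1$.

On each leaf choose $\bar\phi$ by Lemma \ref{l:leaf}. Where $\bar\theta$ vanishes identically, \eqref{e:identity} involves only $\bar\phi$ and $\nabla'\bar\phi$, so no regularity of $\bar\phi$ in $s$ is needed. Integrate \eqref{e:identity} over the leaf and subtract the same identity for $(z,\phi)$. The boundary terms cancel, and we obtain
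\begin{equation}\label{e:leafwise}
\frac14\int_{\Sigma_s}\sigma(\bar z)\le C\|\bar\gamma-\gamma\|^2_{H^1(B_{L+2}\setminus B_1)}-\frac18\int_{B_L}|\bar\chi|^2+\int_{B_{L+2}\setminus B_L}\bar Q-\frac d{ds}\int_{\Sigma_s}\bar N\bar\theta .
\end{equation}
The last two terms are computed with $\bar\phi=\phi$, and the last one integrates to zero in $s$.

\emph{Step 2: the region $|x|\ge1$.} Write $|f|_l=\sum_{i\le l}|\partial^if|$, and set
\[
\mathcal N=\int\Big(\|f\|^2_{H^2(B_{L+2}\setminus B_1)}+\|f_s\|^2_{H^1(B_{L+2}\setminus B_L)}\Big)ds .
\]
For $|x|\ge1$, $\bar z$ is a pullback of $z$. So the barred quantities are smooth functions of $(x,s)$ and the jet of $F$, which take their background values at the zero jet. In particular $|\nabla s|_{\bar g}=\Lambda(x,s+F,\partial F)/(1+F_s)$ for a smooth function $\Lambda$. Lemma \ref{l:structure} and comparison with the flat case give
\begin{align*}
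|\bar\gamma-\gamma|_1&=O(\delta)|F|_2, & \bar\chi&=-\partial^2F+O(\delta)|F|_2,\\
\partial_s\bar\theta&=-\Delta F_s+O(\delta)(|F|_2+|F_s|_2), & \bar Z&=-\partial F_s+O(\delta)(|F|_2+|F_s|_1),\\
\bar\kappa&=-\vartheta F_{ss}+O(\delta)(|F|_2+|F_s|_1), & \|\vartheta-1\|_{C^1}&=O(\delta).
\end{align*}
Here $\Delta$ is the Euclidean Laplacian in $x$, $\vartheta=|\nabla s|_{\bar g}/(1+F_s)$, and the formulas for $\bar Z$ and $\bar\kappa$ are for $|x|\ge L$. In the same way, the equation for $f$ and its $s$-derivative give
\begin{equation}\label{e:harm}
\Delta f=O(\delta)|f|_2,\qquad\Delta f_s=O(\delta)(|f|_2+|f_s|_2).
\end{equation}
Let $\mathcal R=B_{L+2}\setminus B_{L+1}$. Since $f_s=0$ on $\partial B_{L+2}$, elliptic estimates for the differentiated equation give $\int\|f_s\|^2_{H^2(\mathcal R)}ds\le C\mathcal N$. Integrating the term containing $F_{ss}$ by parts in $s$, we find
\[
\iint_{\mathcal R}\bar Q=\iint_{\mathcal R}\Big[\tfrac12\big((\Delta F)^2-|\partial^2F|^2\big)-\big(|\partial F_s|^2+F_s\Delta F_s\big)\Big]dx\,ds+O(\delta)\mathcal N .
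\]
Both expressions in parentheses are divergences in $x$. We have $F=f$ near the inner boundary of $\mathcal R$, and $F=0$ near the outer boundary. On the outer boundary $f=f_s=0$. So replacing $F$ by $f$ leaves the integral of the second expression unchanged. By Reilly's formula, it increases the integral of the first by $\frac{m-1}{L+2}\int_{\partial B_{L+2}}|\partial f|^2\ge0$. Together with \eqref{e:harm}, this gives
\[
\iint_{\mathcal R}\bar Q\le-\iint_{\mathcal R}\big(\tfrac12|\partial^2f|^2+|\partial f_s|^2\big)+C\delta\mathcal N .
\]

\emph{Step 3: conclusion.} For $|x|\le L+1$ we have $F=f$ and $\bar\theta=0$, so $\bar Q=-|\bar Z|^2-\frac12\phi^2|\bar\chi|^2$ on $B_{L+1}\setminus B_L$. Integrating \eqref{e:leafwise} in $s$ now yields
\[
\frac14\iint\sigma(\bar z)\le-\frac18\int\Big(\|\partial^2f\|^2_{L^2(B_{L+2}\setminus B_1)}+\|\partial f_s\|^2_{L^2(B_{L+2}\setminus B_L)}\Big)ds+C\delta\mathcal N\le(C\delta-c)\mathcal N .
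\]
The last step is the Poincar\'e inequality. It applies because $f$ and $f_s$ vanish on $\partial B_{L+2}$, and no nonzero affine function vanishes there. For small $\delta$ we conclude that $\sigma(\bar z)=0$, and hence $\sigma(\tilde z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
Suppose that no set $U$ as in the statement exists. Then on each nonempty connected open subset, either $\sigma(z)\not\equiv0$ and $z$ is trivially flexible, or $\K=\{0\}$ and $z$ is flexible by Theorem \ref{t:main}.

Conversely, suppose $\sigma(z)=0$ on $U$ and $0\ne(N,X)\in\K(U)$. If $N>|X|$ at some point, then $NJ+|J|X=0$ forces $J=0$ near that point. The data are vacuum there, and Corollary \ref{c:timelike} applies. Otherwise $N=|X|>0$ on $U$, and Proposition \ref{p:null} applies. In both cases $z$ is rigid on a nonempty connected open subset.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADN} S.~Agmon, A.~Douglis, and L.~Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. II}, Comm. Pure Appl. Math. \textbf{17} (1964).
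\bibitem{AH1} Z.~An and L.-H.~Huang, \emph{Static vacuum extensions with prescribed Bartnik boundary data near a general static vacuum metric}, Ann. PDE \textbf{10} (2024).
\bibitem{AH2} Z.~An and L.-H.~Huang, \emph{Strict stability of the ADM mass and static vacuum extensions}, arXiv:2609.28101.
\bibitem{CBM} Y.~Choquet-Bruhat and J.~Marsden, \emph{Solution of the local mass problem in general relativity}, Comm. Math. Phys. \textbf{51} (1976).
\bibitem{CD} P.~Chru\'sciel and E.~Delay, \emph{On mapping properties of the general relativistic constraints operator in weighted function spaces, with applications}, M\'em. Soc. Math. Fr. \textbf{94} (2003).
\bibitem{C} J.~Corvino, \emph{Scalar curvature deformation and a gluing construction for the Einstein constraint equations}, Comm. Math. Phys. \textbf{214} (2000).
\bibitem{CH} J.~Corvino and L.-H.~Huang, \emph{Localized deformation for initial data sets with the dominant energy condition}, Calc. Var. Partial Differential Equations \textbf{59} (2020), arXiv:1606.03078.
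\bibitem{CS} J.~Corvino and R.~Schoen, \emph{On the asymptotics for the vacuum Einstein constraint equations}, J. Differential Geom. \textbf{73} (2006).
\bibitem{DK} M.~Dahl and K.~Kr\"oncke, \emph{Local and global scalar curvature rigidity of Einstein manifolds}, Math. Ann. \textbf{388} (2024), arXiv:2109.09556.
\bibitem{EGM} M.~Eichmair, G.~Galloway, and A.~Mendes, \emph{Initial data rigidity results}, Comm. Math. Phys. \textbf{386} (2021).
\bibitem{FMM} A.~Fischer, J.~Marsden, and V.~Moncrief, \emph{The structure of the space of solutions of Einstein's equations. I. One Killing field}, Ann. Inst. H. Poincar\'e Sect. A \textbf{33} (1980).
\bibitem{GS} G.~Galloway and R.~Schoen, \emph{A generalization of Hawking's black hole topology theorem to higher dimensions}, Comm. Math. Phys. \textbf{266} (2006).
\bibitem{Hi} P.~Hintz, \emph{The linearized Einstein equations with sources}, Lett. Math. Phys. \textbf{114} (2024), arXiv:2306.07715.
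\bibitem{HH} S.~Hirsch and L.-H.~Huang, \emph{Monotonicity of causal Killing vectors and geometry of ADM mass minimizers}, arXiv:2510.10306.
\bibitem{HW} S.~Hollands and R.~Wald, \emph{Stability of black holes and black branes}, Comm. Math. Phys. \textbf{321} (2013).
\bibitem{HL} L.-H.~Huang and D.~Lee, \emph{Bartnik mass minimizing initial data sets and improvability of the dominant energy scalar}, J. Differential Geom. \textbf{126} (2024), arXiv:2007.00593.
\bibitem{Lo} J.~Lohkamp, \emph{Scalar curvature and hammocks}, Math. Ann. \textbf{313} (1999).
\bibitem{Mo} V.~Moncrief, \emph{Spacetime symmetries and linearization stability of the Einstein equations. I}, J. Math. Phys. \textbf{16} (1975).
\bibitem{MzH} H.~M\"uller zum Hagen, \emph{On the analyticity of stationary vacuum solutions of Einstein's equation}, Proc. Cambridge Philos. Soc. \textbf{68} (1970).
\bibitem{No} K.~Nomizu, \emph{On local and global existence of Killing vector fields}, Ann. of Math. \textbf{72} (1960).
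\bibitem{QY} J.~Qing and W.~Yuan, \emph{On scalar curvature rigidity of vacuum static spaces}, Math. Ann. \textbf{365} (2016), arXiv:1412.1860.
\end{thebibliography}
\end{document}
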